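\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\op}{\operatorname}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The second structure connection without semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

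\begin{document}
\maketitle

\begin{abstract}
Cruz Morales and Milanov expressed the Stokes matrix and the central
connection matrix of a semisimple Frobenius manifold through the
reflection vectors of its second structure connection. We extend their
theorem to every point of every Frobenius manifold, with an arbitrary
calibration. The second structure connection is allowed to have
irregular singularities. It follows that the topological form of the
Dubrovin-type conjecture of Sanda and Shamoto is equivalent to the
integrality of the twisted monodromy. We also construct a threefold
which satisfies the refined Dubrovin conjecture and has an exceptional
object that does not give a reflection vector. This disproves a
conjecture of Milanov and Xia.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Quantum cohomology and semisimplicity}

The Dubrovin conjecture, as refined in \cite{GGI} and \cite{CDG},
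predicts that the monodromy data of a semisimple quantum cohomology come
from a full exceptional collection. Cruz Morales and Milanov \cite{CM}
described these data in terms of the second structure connection, which
depends on a complex parameter $m$. Their main theorem
\cite[Theorems 1.4.1 and 2.6.1]{CM} concerns the twisted reflection
vectors attached to the eigenvalues of the multiplication by the Euler
field. It says that these vectors do not depend on $m$, and that they
determine the Stokes matrix and the central connection matrix by explicit
formulas. The theorem has three hypotheses: the Frobenius manifold is
semisimple, the eigenvalues are pairwise distinct, and the grading
operator is a Hodge grading operator. The first of them already excludes
the quantum cohomology of most varieties.

In this paper we remove all three hypotheses. We then give two
applications to the Dubrovin conjecture. To state the results we first
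have to say what the monodromy data and the reflection vectors become in
this generality.

\subsection{Quantum differential equations}\label{sec:qde}

Let $M$ be a connected Frobenius manifold of dimension $N$. Passing to
the universal cover, we assume that $M$ is simply connected. Let $H$ be
the space of flat vector fields, with basis $\phi_k=\partial/\partial t_k$
and Frobenius pairing $(\ ,\ )$, and let ${}^T$ denote transposition with
respect to this pairing. Let $U=U(t)=E\bullet_t$ be the multiplication by
the Euler field and $\theta$ the grading operator. Thus $U^T=U$ and
$\theta^T=-\theta$. Neither operator is assumed to be diagonalizable. The
quantum differential equations are
\begin{equation}\label{qde}
z\partial_{t_k}J=\phi_k\bullet J,\qquad
z\partial_zJ=(\theta-z^{-1}U)J .
\end{equation}
They always have a \emph{calibration} (see \cite{Du99} and
\cite[Section 2.1]{CM}), that is, a fundamental solution
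\[
\Phi(t,z)=S(t,z)z^{\delta}z^{-\rho},\qquad
S(t,z)=\sum_{k\ge0}S_k(t)z^{-k},\qquad S_0=1,\qquad S(t,z)S(t,-z)^T=1 .
\]
Here $\delta$ is the semisimple part of $\theta$ and $\rho$ is nilpotent.
We fix any calibration. The Hodge condition of \cite{CM}, which we do not
impose, is that $\delta=\theta$ and $[\theta,\rho]=-\rho$. Put
\begin{equation}\label{Y}
Y(t,x):=\big(\Phi(t,1/x)^{-1}\big)^T=S(t,-1/x)\,x^{-\delta}x^{-\rho^T}.
\end{equation}
This is a fundamental solution of \eqref{qde} in the variable $x=-1/z$.
Both $x$ and $z$ range over the universal cover of $\CC^*$, and we often
omit $t$ from the notation. The \emph{Euler pairing} is the
non-degenerate bilinear form
\begin{equation}\label{euler}
\langle a,b\rangle:=\frac1{2\pi}\big(a,e^{\pi\ii\delta}e^{\pi\ii\rho^T}b\big),
\qquad a,b\in H,\qquad \ii=\sqrt{-1}.
\end{equation}

Fix $t\in M$. Let $u_1,\dots,u_n$ be the distinct eigenvalues of $U$ and
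$N_1,\dots,N_n$ their algebraic multiplicities. For $\varphi\in\RR$ we
write $\eta=e^{\ii\varphi}$. We call $\varphi$ \emph{admissible} if
$\eta$ is not parallel to any $u_i-u_j$ with $i\neq j$. In that case we
use the lexicographical order
\[
\Im(u_1/\eta)>\Im(u_2/\eta)>\dots>\Im(u_n/\eta).
\]
Let $\alpha\mapsto i(\alpha)$ be the non-decreasing function on
$\{1,\dots,N\}$ which takes the value $i$ exactly $N_i$ times. It divides
every $N\times N$ matrix into blocks. Consider the half-planes and the
ray
\[
\Pi_{\rm right}:\ |\arg z-\varphi+\pi|<\tfrac\pi2,\qquad
\Pi_{\rm left}:\ |\arg z-\varphi|<\tfrac\pi2,\qquad
\ell_+:\ \arg z=\varphi-\tfrac\pi2 .
\]

\begin{definition}\label{def:pair}
A solution $J(z)$ has \emph{type $u$} on an open half-plane if
$e^{-u/z}J(z)=O(e^{\epsilon/|z|})$ for every $\epsilon>0$, as $z\to0$
along each ray of that half-plane. A \emph{Stokes pair} consists of two
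fundamental matrices $X_{\rm right}$ and $X_{\rm left}$ whose $\alpha$-th
columns, for every $\alpha$,
\begin{enumerate}
\item[(i)] have type $u_{i(\alpha)}$ on $\Pi_{\rm right}$ and on
$\Pi_{\rm left}$ respectively, and
\item[(ii)] differ along $\ell_+$ by $e^{u_{i(\alpha)}/z}\,O(e^{-c/|z|})$
for some $c>0$.
\end{enumerate}
The \emph{Stokes matrix} $V_+$ and the \emph{central connection matrix}
$C$ of the pair are defined by
\[
X_{\rm left}=X_{\rm right}V_+,\qquad X_{\rm left}=\Phi\,C^{-1}
\qquad\text{along }\ell_+ .
\]
\end{definition}

Suppose that $t$ is semisimple or, more generally, that \eqref{qde} has
exponential type at $z=0$ (see \cite[Section 2.4]{Ir23}). Then the two
sectorial lifts of a formal fundamental solution form a Stokes pair, and
$V_+$ and $C$ are the usual matrices. In general, factors such as
$e^{cz^{-1/3}}$ may occur as well (Example \ref{ex}). Then $V_+$ is the
Stokes matrix of the highest level: it compares solutions with different
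factors $e^{u_i/z}$.

\subsection{Vanishing spaces}

For $m\in\CC$ put $q=e^{\pi\ii m}$. The horizontal sections of the
\emph{second structure connection} $\nabla^{(m)}$ are the solutions of
\begin{equation}\label{second}
(\lambda-U)\partial_\lambda I=(\theta-m-\tfrac12)I,\qquad
\partial_{t_k}I=-\phi_k\bullet\partial_\lambda I
\end{equation}
outside the discriminant $\det(\lambda-U)=0$. The \emph{twisted periods}
are the solutions $I^{(m)}_a=I^{(m)}a$, $a\in H$, where for large
$|\lambda|$
\begin{equation}\label{series}
I^{(m)}(t,\lambda)=\sum_{k\ge0}(-1)^kS_k(t)\widetilde I^{(m+k)}(\lambda),
\qquad
\widetilde I^{(m)}(\lambda)=\sum_{l\ge0}\partial_m^l
\Big(\frac{\lambda^{\delta-m-1/2}}{\Gamma(\delta-m+\frac12)}\Big)
\frac{(-\rho^T)^l}{l!}.
\end{equation}
Their intersection pairing is
\[
h_m(a,b):=\big(I_a^{(m)},(\lambda-U)I_b^{(-m)}\big).
\]
Under the Hodge condition we have $\rho^T=\rho$ and
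$\theta\rho=\rho(\theta-1)$, so that \eqref{euler} and \eqref{series}
reduce to the definitions in \cite{CM}.

Let $u$ be an eigenvalue of $U$. We say that the ray $u+\eta\RR_{>0}$ is
\emph{free} if it contains no eigenvalue. On a free ray we take the
branch of $I^{(m)}$ given by \eqref{series} with $\arg\lambda\to\varphi$
at infinity. Let $\gamma_{u,\varphi}$ be the contour which comes from
infinity along the ray, goes once counter-clockwise along a small circle
around $u$, and returns along the ray. Continuation along it takes
$I_a^{(m)}$ to $I^{(m)}_{\sigma a}$, where
$\sigma=\sigma_{u,\varphi}(m)\in\op{GL}(H)$ is an entire function of $m$
(see Section \ref{sec:periods}). We define the \emph{vanishing space}
\[
\V(u,\varphi):=\sum_{m\in\CC}\op{im}\big(\sigma_{u,\varphi}(m)-1\big)\subseteq H .
\]
For admissible $\varphi$ we write $\sigma_i=\sigma_{u_i,\varphi}$ and
$\V_i=\V(u_i,\varphi)$. In the situation of \cite{CM}, $\V_i$ is the line
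spanned by the $i$-th reflection vector.

\subsection{Monodromy data and vanishing spaces}

\begin{theorem}\label{t1}
Let $M$ be any Frobenius manifold with any calibration, let $t\in M$ be
any point, and let $\varphi$ be admissible.
\begin{enumerate}
\item[a)] We have
\[
H=\V_1\oplus\dots\oplus\V_n,\qquad \dim\V_i=N_i,\qquad
\langle\V_i,\V_j\rangle=0\quad\text{for } i>j .
\]
The image of $\sigma_i(m)-1$ equals $\V_i$, except for at most $N_i$
values of $q^2$. There are linear maps $L_i:\V_i\to\V_i$ and
$R_{i,k}:\V_i\to H$ $(k\in\ZZ)$, independent of $m$, such that near
$\lambda=u_i$
\begin{equation}\label{local}
I^{(m)}_\beta(\lambda)=\sum_{k\in\ZZ}R_{i,k}\,
\frac{(\lambda-u_i)^{k+L_i-m-1/2}}{\Gamma(k+L_i-m+\frac12)}\,\beta
\qquad\text{for all }\beta\in\V_i,\ m\in\CC .
\end{equation}
\item[b)] For all $m\in\CC$ and $a,b\in H$,
\[
h_m(a,b)=q\langle a,b\rangle+q^{-1}\langle b,a\rangle .
\]
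Moreover $\sigma_i(m)a=a-q^{-1}v$, where $v$ is the unique vector in
$\V_i$ such that $\langle v,\beta\rangle=h_m(a,\beta)$ for all
$\beta\in\V_i$.
\item[c)] Stokes pairs correspond bijectively to bases
$\beta_1,\dots,\beta_N$ of $H$ with $\beta_\alpha\in\V_{i(\alpha)}$, the
$\alpha$-th column of $X_{\rm right}(z)$ being
$(2\pi)^{-1/2}\,Y(e^{-\pi\ii}/z)\beta_\alpha$. If $G$ is the Gram matrix
of the Euler pairing in this basis and $G_0$ is its block diagonal part,
then
\[
V_+^{-1}=G_0^{-1}G .
\]
\item[d)] The central connection matrix of this Stokes pair is given by
\[
(G_0C)_{\alpha j}=\frac1{\sqrt{2\pi}}\,(\beta_\alpha,\phi_j).
\]
\end{enumerate}
\end{theorem}

If the eigenvalues are simple, the standard Stokes pair has $G_0=1$, and
\eqref{local} is the series that defines the twisted reflection vectors.
We then recover the theorem of \cite{CM}, now without the Hodge condition
(Remark \ref{rem:CM}). In general the $R_{i,k}$ take the place of
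Givental's $R$-matrix, and infinitely many negative $k$ can occur.

Now let $X$ be a smooth projective variety of dimension $D$ with
convergent quantum cohomology. We take for $H$ the even cohomology, set
the Novikov variables equal to $1$, and use the calibration by descendant
invariants, with $\rho=c_1(X)\cup$. Iritani's map \cite{Ir09}
\[
\Psi:K^0_{\rm top}(X)\to H,\qquad
\Psi(F)=(2\pi)^{(1-D)/2}\,\widehat\Gamma_X\cup\sum_k(2\pi\ii)^k\op{ch}_k(F),
\]
satisfies $\langle\Psi(F),\Psi(F')\rangle=\chi(F,F')$. Its image
$\Lambda$ is a \emph{unimodular lattice}, by which we mean the $\ZZ$-span
of a basis of $H$ whose Gram matrix for $\langle\ ,\ \rangle$ lies in
$\op{GL}_N(\ZZ)$. Sanda and Shamoto \cite{SS} proposed an analogue of the
Dubrovin conjecture for non-semisimple quantum cohomology. Its topological
form, due to Galkin (see \cite[Section 2.4]{Ir23}), says that the
decomposition of the solutions according to their type is induced by a
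decomposition of $\Lambda$. By Theorem \ref{t1} c), this is condition
(ii) below.

\begin{theorem}\label{t2}
Let $M$ be any calibrated Frobenius manifold and $\Lambda\subset H$ a
unimodular lattice. For $t\in M$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\Lambda=\bigoplus_i(\Lambda\cap\V_i)$ for one admissible $\varphi$.
\item[(ii)] $\Lambda=\bigoplus_i(\Lambda\cap\V_i)$ for every admissible $\varphi$.
\item[(iii)] The monodromy of the twisted periods along every loop in
$\CC\setminus\{u_1,\dots,u_n\}$, written in a basis of $\Lambda$ and
viewed as a function of $m$, has entries in $\ZZ[q^2,q^{-2}]$.
\end{enumerate}
If these conditions hold at one point where the number of distinct
eigenvalues of $U$ is maximal, then they hold at every point of $M$.
\end{theorem}

In the semisimple case, (iii) was deduced from the refined Dubrovin
conjecture in the proof of \cite[Corollary 1.4.1]{CM}.

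Our last result concerns the semisimple case. According to
\cite[Theorem 1.4.2]{CM}, the refined Dubrovin conjecture amounts to the
following statement.
\begin{enumerate}
\item[(D)] The reflection vectors of each distinguished system of
reference paths are the images under $\Psi$ of the members of a full
exceptional collection.
\end{enumerate}
Milanov and Xia conjectured more, namely that $\Psi(F)$ is a reflection
vector for \emph{every} exceptional object $F$
\cite[Conjecture 1.6(a)]{MX}. They expected their conjecture to be
equivalent to the refined Dubrovin conjecture, and this is left open in
\cite[Section 3.5]{CM}. We show that (D) cannot be strengthened in this
way.

\begin{theorem}\label{t3}
There is a smooth projective threefold $X$ with convergent and semisimple
quantum cohomology such that
\begin{enumerate}
\item[a)] statement {\rm(D)} holds for $X$;
\item[b)] some full exceptional collection on $X$ contains an object $F$
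for which $\Psi(F)$ is not a reflection vector.
\end{enumerate}
In particular, the conjecture of Milanov and Xia is false.
\end{theorem}

We do not settle (D), or the conjecture of Sanda and Shamoto, in general.
Nor do we compute the Stokes matrices of the lower levels, which are
present only when exponential type fails. For the small quantum
connection of a Fano manifold there are no lower levels \cite{Ch}.

We end with some comments on the proofs and on earlier work. The
computation of Stokes multipliers through the Laplace transform goes back
to Balser--Jurkat--Lutz \cite{BJL} and Sch\"afke \cite{Sc}. Guzzetti
removed genericity assumptions and allowed eigenvalues to coalesce
\cite{Gu16,Gu21}. For semisimple Frobenius manifolds see Dubrovin
\cite{Du99,Du04} and Galkin--Golyshev--Iritani \cite{GGI}. For general
systems, the decomposition of the solutions by type and its relation to
the singularities of the Laplace transform are classical
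\cite{Ma91,Ba}; see also \cite{DHMS}. Its semiorthogonality for
connections of exponential type is in \cite{HS,SS}. We reprove what we
need of this. The contribution of Theorem \ref{t1} is to identify these
objects inside $H$ by means of the calibrated twisted periods, for all
$m$ at once. Unlike \cite{CM}, we cannot start from local series at the
points $u_i$. We start instead from one integral formula for all twisted
periods, and we obtain the series \eqref{local} at the end.

The threefold of Theorem \ref{t3} was suggested by Bondal's quiver, as
used in \cite{Ku}. Spherical twists in $(-1,-1)$-curves were used by
Nordskova \cite{No} to show that mutations need not act transitively on
the full exceptional collections of a threefold. This alone does not
contradict \cite{MX}, whose conjecture involves only $K$-theory classes
and arbitrary paths. Our obstruction is a congruence modulo $2$, similar
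to those of Polishchuk \cite{Po}. To prove (D) we move the structure
sheaf around the large radius limit, a method used in \cite{GGI,HKLS}.

\section{Twisted periods of an arbitrary Frobenius manifold}

In this section we prove Theorem \ref{t1}.

\subsection{Twisted periods}\label{sec:periods}

The matrix \eqref{Y} satisfies
\begin{equation}\label{Yeq}
\partial_xY=-(U+\theta/x)Y,\qquad \partial_{t_k}Y=-x\,\phi_k\bullet Y .
\end{equation}
Since $U^T=U$ and $\theta^T=-\theta$, the function
$(Y(x)a,Y(e^{-\pi\ii}x)b)$ is constant. Evaluating it at $x=1$ gives
\begin{equation}\label{eulerY}
2\pi\langle a,b\rangle=\big(Y(x)a,\,Y(e^{-\pi\ii}x)b\big).
\end{equation}
Define $\kappa\in\op{GL}(H)$ by $Y(e^{-2\pi\ii}x)=Y(x)\kappa$. Then
\eqref{eulerY} yields
\begin{equation}\label{kappa}
\langle\kappa a,b\rangle=\langle b,a\rangle .
\end{equation}
We call $m$ \emph{generic} if $1+q^{-2}\kappa$ is invertible.

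Fix $c_0>\|U\|$. By Gronwall's inequality, $Y(x)=O(e^{c_0|x|})$ as
$x\to\infty$ with $\arg x$ bounded. For $\psi\in\RR$ let $\Ha_\psi$ be
the contour which comes from infinity along $\arg x=-\psi-\pi$, follows a
circle $|x|=r$ counter-clockwise, and leaves along $\arg x=-\psi+\pi$.

\begin{lemma}\label{le:hankel}
a) The series \eqref{series} converges for large $|\lambda|$. On the
half-plane $\Re(\lambda e^{-\ii\psi})>c_0$, with
$|\arg\lambda-\psi|<\pi/2$, we have
\begin{equation}\label{hankel}
I^{(m)}(\lambda)=\frac1{2\pi\ii}\int_{\Ha_\psi}e^{\lambda x}x^{m-1/2}Y(x)\,dx .
\end{equation}
This function is entire in $m$, solves \eqref{second}, and satisfies
$\partial_\lambda I^{(m)}=I^{(m+1)}$.

b) For large $|\lambda|$ we have
$I^{(m)}(e^{2\pi\ii}\lambda)=-q^{-2}I^{(m)}(\lambda)\kappa$.

c) If $\Re m\ll0$, then $I^{(m)}$ is a fundamental solution.
\end{lemma}

\begin{proof}
a) The entire function $S(t,-1/x)$ of $x$ grows at most exponentially. By
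Cauchy's estimates so does $\sum_k\|S_k\||x|^k$. For large $|\lambda|$ we
may therefore integrate \eqref{hankel} term by term. Hankel's formula
$\frac1{2\pi\ii}\int_{\Ha_\psi}e^{\lambda x}x^{-s}dx=\lambda^{s-1}/\Gamma(s)$
and its derivatives in $s$ give \eqref{series}. The first equation in
\eqref{second} follows by integrating
\[
\partial_x\big(e^{\lambda x}x^{m+1/2}Y\big)=
e^{\lambda x}x^{m-1/2}\big((\lambda-U)x-(\theta-m-\tfrac12)\big)Y
\]
over $\Ha_\psi$. The other assertions follow by differentiating under the
integral sign.

b) Use $\Ha_{\psi+2\pi}=e^{-2\pi\ii}\Ha_\psi$.

c) Let $\Re m$ be smaller than the real parts of the eigenvalues of
$\theta$, and suppose that $I^{(m)}_a=0$. The relation
$(\lambda-U)I^{(m-k)}=(\theta-m+k+\frac12)I^{(m-k-1)}$ shows that
$I_a^{(m-k)}=0$ for all $k\ge0$. Expand
$Y(x)a=\sum_{s,l}v_{s,l}\,x^{-s}(\log x)^l$. If $a\ne0$, choose
$v_{s,l}\ne0$ with $l$ maximal for the given $s$. The coefficient of
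$\lambda^{s-m+k-1/2}(-\log\lambda)^l$ in $I_a^{(m-k)}$ is
$v_{s,l}/\Gamma(s-m+k+\frac12)$. It is non-zero for large $k$, a
contradiction.
\end{proof}

For $\Re m\ll0$, continuation along a loop thus multiplies $I^{(m)}$ on
the right by a unique matrix $\sigma(m)$, which is holomorphic in $m$.
Differentiation in $\lambda$ shows that the same matrix serves for $m+1$.
Hence $\sigma(m)$ extends to an entire function of period $1$, and it
describes the continuation of $I^{(m)}$ for every $m$. This is what we
mean by the monodromy of the twisted periods. It does not change when the
loop, or the point $t$, is deformed without crossing the discriminant. In
particular, $\sigma_{u,\varphi}$ and $\V(u,\varphi)$ are locally constant
in $\varphi$ as long as the ray is free.

\subsection{The intersection pairing}

\begin{proposition}\label{prop:hm}
We have $h_m(a,b)=q\langle a,b\rangle+q^{-1}\langle b,a\rangle$.
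\end{proposition}

\begin{proof}
Formulas \eqref{eulerY} and \eqref{hankel} give a meaning to both sides
for any $U=U^T$, any $\theta=-\theta^T$, and any fundamental solution $Y$
of the first equation in \eqref{Yeq}. We prove the identity in this
generality. By the first equation in \eqref{second}, $h_m(a,b)$ does not
depend on $\lambda$. If $U$ and $Y(1)$ are fixed, both sides are
continuous in $\theta$, because Gronwall's estimate is locally uniform.
So we may assume that the eigenvalues of $\theta$ are simple and that no
two of them differ by an integer. Such $\theta$ are dense in
$\mathfrak{so}(H)$.

By bilinearity we may then assume that
\[
Y(x)a=x^{-\mu}(v+\cdots),\qquad Y(x)b=x^{-\nu}(w+\cdots),
\]
where $\theta v=\mu v$, $\theta w=\nu w$, and the dots stand for positive
integer powers of $x$. Termwise integration gives
\[
h_m(a,b)=\lambda^{\mu+\nu}\Big(
\frac{(v,w)}{\Gamma(\frac12+\mu-m)\Gamma(\frac12+\nu+m)}+O(\lambda^{-1})\Big),
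\]
where the bracket is a power series in $\lambda^{-1}$. In the same way
\[
2\pi\langle a,b\rangle=x^{-\mu-\nu}e^{\pi\ii\nu}\big((v,w)+\cdots\big),\qquad
2\pi\langle b,a\rangle=x^{-\mu-\nu}e^{\pi\ii\mu}\big((v,w)+\cdots\big).
\]
All three expressions are constant. If $\mu+\nu\ne0$, then
$\mu+\nu\notin\ZZ$, because $-\nu$ is also an eigenvalue of $\theta$. In
this case all three vanish. If $\nu=-\mu$, both sides of the identity
equal $(v,w)\cos(\pi(m-\mu))/\pi$.
\end{proof}

\subsection{Local monodromy}

Let $\varphi$ be admissible. Following
$\gamma_{u_1,\varphi},\dots,\gamma_{u_n,\varphi}$ in this order amounts to
going once counter-clockwise along a large circle. By Lemma
\ref{le:hankel} b),
\begin{equation}\label{product}
\sigma_n(m)\cdots\sigma_1(m)=-q^{-2}\kappa .
\end{equation}

\begin{lemma}\label{le:rank}
If $m$ is generic, then $\sigma_i(m)-1$ has rank $N_i$, and
$H=\bigoplus_i\op{im}(\sigma_i(m)-1)$.
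\end{lemma}

\begin{proof}
We first show that the rank is at most $N_i$, by the index argument of
\cite{Ma74}. Take a closed disc with center $u_i$ that contains no other
eigenvalue. Let $B^0$ be the Banach space of $H$-valued functions that
are continuous on the disc and holomorphic inside, and let
$B^1=\{f\in B^0: f'\in B^0\}$. The operator $\partial_\lambda:B^1\to B^0$
has index $N$. Multiplication by $\lambda-U$ on $B^0$ is injective, and
the dimension of its cokernel is the order $N_i$ of $\det(\lambda-U)$ at
$u_i$. The inclusion $B^1\subset B^0$ is compact. Therefore
\[
(\lambda-U)\partial_\lambda-(\theta-m-\tfrac12):B^1\to B^0
\]
has index $N-N_i$, and at least $N-N_i$ independent solutions are
holomorphic at $u_i$. By periodicity we may assume that $\Re m\ll0$. Then
these solutions are periods $I_a^{(m)}$ with $\sigma_ia=a$, which gives
the bound.

On the other hand, \eqref{product} gives
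\[
\sum_{i=1}^n(\sigma_i-1)\sigma_{i-1}\cdots\sigma_1=-(1+q^{-2}\kappa).
\]
For generic $m$ the right-hand side is invertible, so the images of the
$\sigma_i-1$ span $H$. Since $\sum N_i=N$, the lemma follows.
\end{proof}

\subsection{Laplace integrals and the growth of solutions}

\begin{lemma}\label{le:laplace}
Suppose that the ray $u+\eta\RR_{>0}$ is free. For all $m\in\CC$,
$a\in H$, and $|\arg x+\varphi|<\pi/2$,
\begin{equation}\label{laplace}
\int_{\gamma_{u,\varphi}}e^{-\lambda x}I_a^{(m)}(\lambda)\,d\lambda
=x^{m-1/2}\,Y(x)\big(\sigma_{u,\varphi}(m)-1\big)a .
\end{equation}
\end{lemma}

\begin{proof}
The periods have moderate growth at infinity, locally uniformly in $m$.
So both sides are entire in $m$, and we may assume that $m$ is generic.
Let $f(x)$ be the left-hand side. Integrating
$\partial_\lambda\big(e^{-\lambda x}(\lambda-U)I_a^{(m)}\big)$ over the
contour gives
\[
xf'+xUf+(\theta-m+\tfrac12)f=0 .
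\]
Hence $f(x)=x^{m-1/2}Y(x)a'$ for some $a'\in H$.

Put $b=(\sigma_{u,\varphi}-1)a$ and take a point $\lambda_0$ on the ray
with $\Re(\lambda_0/\eta)>c_0$. Up to an entire function of $x$, $f(x)$
equals $\int_{\lambda_0}^{\infty\eta}e^{-\lambda x}I_b^{(m)}d\lambda$.
Insert \eqref{hankel}, with a circle of radius $r<\Re(\eta x)$. By
Fubini's theorem the last integral is
\[
\frac1{2\pi\ii}\int_{\Ha_\varphi}
\frac{e^{\lambda_0(\zeta-x)}}{x-\zeta}\,\zeta^{m-1/2}Y(\zeta)b\,d\zeta .
\]
Let $|x|<1$ and increase $r$ to $1$. The pole at $\zeta=x$ contributes
$x^{m-1/2}Y(x)b$, and the remaining integral is holomorphic on the whole
disc $|x|<1$. Thus $x^{m-1/2}Y(x)(a'-b)$ is single-valued. This means
that $(1+q^{-2}\kappa)(a'-b)=0$, so $a'=b$.
\end{proof}

\begin{proposition}\label{prop:growth}
Suppose that the ray $u+\eta\RR_{>0}$ is free.

a) A vector $a$ lies in $\V(u,\varphi)$ if and only if
\begin{equation}\label{growth}
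e^{ux}Y(x)a=O(e^{\epsilon|x|})\quad\text{for every }\epsilon>0,
\end{equation}
as $x\to\infty$ along each ray with $|\arg x+\varphi|<\pi/2$. In that
case \eqref{growth} holds along the rays of a larger sector
$|\arg x+\varphi|<\pi/2+\epsilon_0$.

b) If $\varphi$ is admissible, then $H=\bigoplus_i\V_i$, $\dim\V_i=N_i$,
and
\begin{equation}\label{dual}
\V(u_i,\varphi+\pi)=\{b\in H:\ \langle\V_j,b\rangle=0\text{ for all }j\ne i\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $N_u$ be the multiplicity of $u$, and let $\mathcal G$ be the space of
all $a$ that satisfy \eqref{growth} in the half-plane. Letting the circle
in $\gamma_{u,\varphi}$ be arbitrarily small in \eqref{laplace}, we see
that $\V(u,\varphi)\subseteq\mathcal G$. Lemma \ref{le:rank}, applied to
a nearby admissible direction, gives $\dim\V(u,\varphi)\ge N_u$.

Let $v\neq u$ be another eigenvalue. Since $v\notin u+\eta\RR_{>0}$, the
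half-plane $|\arg x+\varphi|<\pi/2$ contains a ray on which
$\Re((u-v)x)>0$. Choose an admissible $\varphi'$ so close to $\varphi$
that these finitely many rays also satisfy $|\arg x+\varphi'|<\pi/2$. Let
$a\in\mathcal G$ and $b\in\V(v,\varphi'+\pi)$. Apply the inclusion just
proved to $b$, and use \eqref{eulerY}. On the ray chosen for $v$ we get
\[
\langle a,b\rangle=O\big(e^{-\Re((u-v)x)+2\epsilon|x|}\big)
\quad\text{for every }\epsilon>0 .
\]
Therefore $\langle a,b\rangle=0$. By Lemma \ref{le:rank}, the spaces
$\V(v,\varphi'+\pi)$ with $v\ne u$ span a subspace of dimension at least
$N-N_u$. Hence $\dim\mathcal G\le N_u$, and $\mathcal G=\V(u,\varphi)$ has
dimension $N_u$. The estimate extends to a larger sector because
$\V(u,\varphi)$ is locally constant in $\varphi$. This proves a).

If $\varphi$ is admissible, comparison of dimensions gives
$\V_i=\op{im}(\sigma_i(m)-1)$ for generic $m$, so $H=\bigoplus\V_i$.
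Taking $\varphi'=\varphi$ above gives the inclusion $\subseteq$ in
\eqref{dual}, and both sides have dimension $N_i$.
\end{proof}

For the rest of Section 2 we assume that $\varphi$ is admissible.

\begin{proposition}\label{prop:flag}
For $a\in H$ the following are equivalent:
\begin{enumerate}
\item[(i)] $a\in\V_1\oplus\dots\oplus\V_{i-1}$;
\item[(ii)] $e^{u_ix}Y(x)a=O(e^{-c|x|})$ for some $c>0$ along the ray
$\arg x=-\varphi-\pi/2$;
\item[(iii)] $\langle\V_k,a\rangle=0$ for all $k\ge i$.
\end{enumerate}
In particular, $\langle\V_i,\V_j\rangle=0$ for $i>j$, and the Euler
pairing is non-degenerate on each $\V_i$.
\end{proposition}

\begin{proof}
On this ray $\Re(u_jx)=|x|\Im(u_j/\eta)$ is strictly decreasing in $j$.
Both $x$ and $e^{\pi\ii}x$ lie in the larger sector of Proposition
\ref{prop:growth} a). Hence (i) implies (ii). If (ii) holds and
$b\in\V_k$ with $k\ge i$, then
\[
2\pi\langle b,a\rangle=\big(Y(e^{\pi\ii}x)b,Y(x)a\big)
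=O\big(e^{\Re((u_k-u_i)x)-c|x|/2}\big)
\]
tends to zero, which gives (iii). Conditions (i) and (iii) define
subspaces of the same dimension, so all three are equivalent. The last
assertion holds because the diagonal blocks of an invertible block
triangular matrix are invertible.
\end{proof}

\subsection{The Picard--Lefschetz formula and the local expansion}

Let $P_i:H\to\V_i$ be the projection defined by
$\langle P_ia,\beta\rangle=\langle a,\beta\rangle$ for all $\beta\in\V_i$,
and put $\kappa_i=P_i\kappa|_{\V_i}$. By \eqref{kappa},
$\langle\kappa_ia,b\rangle=\langle b,a\rangle$ on $\V_i$, so
$\det\kappa_i=1$.

\begin{proposition}\label{prop:PL}
For all $m\in\CC$,
\begin{equation}\label{PL}
\sigma_i(m)=1-P_i(1+q^{-2}\kappa).
\end{equation}
\end{proposition}

\begin{proof}
Let $a\in H$ and $\beta\in\V_i$. Write $a=\sigma_{i-1}\cdots\sigma_1a_0$.
Since $\sigma_k-1$ takes values in $\V_k$, formula \eqref{product} gives
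\[
a-a_0\in\bigoplus_{k<i}\V_k,\qquad
\sigma_ia+q^{-2}\kappa a_0\in\bigoplus_{k>i}\V_k .
\]
By Proposition \ref{prop:flag} and \eqref{kappa},
\[
\langle\sigma_ia,\beta\rangle=-q^{-2}\langle\kappa a_0,\beta\rangle
=-q^{-2}\langle\beta,a_0\rangle=-q^{-2}\langle\beta,a\rangle
=-q^{-2}\langle\kappa a,\beta\rangle .
\]
Thus $\langle\sigma_ia-a,\beta\rangle=-\langle(1+q^{-2}\kappa)a,\beta\rangle$.
As $\sigma_ia-a\in\V_i$, this is \eqref{PL}.
\end{proof}

Propositions \ref{prop:hm} and \ref{prop:PL} prove part b) of Theorem
\ref{t1}. Formula \eqref{PL} also shows that $\sigma_i$ acts on $\V_i$ as
$-q^{-2}\kappa_i$. Hence $\op{im}(\sigma_i-1)=\V_i$ unless $-q^2$ is an
eigenvalue of $\kappa_i$. The next proposition completes the proof of
part a).

\begin{proposition}\label{prop:local}
Choose $L_i\in\op{End}(\V_i)$ with $e^{2\pi\ii L_i}=\kappa_i$. Then
\eqref{local} holds with coefficients $R_{i,k}$ that do not depend on $m$.
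\end{proposition}

\begin{proof}
We write $u=u_i$ and $L=L_i$. Put
$F(m,\lambda)=(\lambda-u)^mI^{(m)}(\lambda)|_{\V_i}$, where
$\arg(\lambda-u)=\varphi$ on the ray. Since
$\sigma_i|_{\V_i}=e^{2\pi\ii(L-m-1/2)}$, the function
$F(m,\lambda)(\lambda-u)^{1/2-L}$ is single-valued near $u$. Its Laurent
expansion gives
\[
I^{(m)}(\lambda)|_{\V_i}=\sum_{k\in\ZZ}A_k(m)(\lambda-u)^{k+L-m-1/2},
\]
where the $A_k(m)$ are entire. From $\partial_\lambda I^{(m)}=I^{(m+1)}$
we get $A_k(m+1)=A_k(m)(k+L-m-\frac12)$. Fix $k$. The function
\[
R_k(m):=A_k(m)\,\Gamma(k+L-m+\tfrac12)
\]
is holomorphic and has period $1$ on a half-plane $\Re m\ll0$. It is
therefore a holomorphic function of $e^{2\pi\ii m}\in\CC^*$. We have to
show that it is constant. The Gamma factor is bounded on a vertical strip
of width $1$ far to the left. By Liouville's theorem it is enough to
prove that on such a strip
\begin{equation}\label{bound}
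A_k(m)=O(e^{c|\Im m|})\quad\text{for some }c<2\pi .
\end{equation}

Fix a small $\epsilon>0$. Let $\lambda=u+r\eta$ with $r$ large. In
\eqref{hankel} we may turn the two rays of $\Ha_\varphi$ to
$\arg x=-\varphi\pm(\pi/2+\epsilon)$. By Proposition \ref{prop:growth}
a), the restriction of the new integral to $\V_i$ converges for all
$r>0$. By analytic continuation it represents $I^{(m)}|_{\V_i}$ on the
whole ray. On the new contour $|\arg((\lambda-u)x)|\le\pi/2+\epsilon$.
Hence, for each fixed $r>0$,
\begin{equation}\label{onray}
F(m,u+r\eta)=O\big(e^{(\pi/2+\epsilon)|\Im m|}\big)
\end{equation}
on the strip.

On the circle $\lambda=u+re^{\ii\psi}$, equation \eqref{second} becomes
\[
\partial_\psi F=\ii\Big(m(u-U)(\lambda-U)^{-1}
+(\lambda-u)(\lambda-U)^{-1}(\theta-\tfrac12)\Big)F .
\]
Choose $r$ so small that $|u-u_j|\le(1+\epsilon)|\lambda-u_j|$ on the
circle for all $j$. Then choose a basis in which $U$ is in Jordan form
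with sufficiently small off-diagonal entries. In the corresponding
Euclidean norm, $\|(u-U)(\lambda-U)^{-1}\|\le1+2\epsilon$ on the circle.
Gronwall's inequality on $|\psi-\varphi|\le\pi$, with the initial value
\eqref{onray}, gives
\[
F(m,\lambda)=O\big(e^{(\pi/2+\epsilon+\pi(1+2\epsilon))|\Im m|}\big)
\]
on the whole circle. Cauchy's formula for the Laurent coefficients now
gives \eqref{bound}, with $c$ close to $3\pi/2$.

Thus $A_k(m)=R_k\,\Gamma(k+L-m+\frac12)^{-1}$ for $\Re m\ll0$, with $R_k$
constant. Both sides are entire, so the equality holds for all $m$.
\end{proof}

\subsection{The Stokes matrix and the central connection matrix}

\begin{proof}[Proof of Theorem \ref{t1}, parts c) and d)]
Put $x=e^{-\pi\ii}/z$. Then $\Pi_{\rm right}$, $\Pi_{\rm left}$, and
$\ell_+$ become
\[
|\arg x+\varphi|<\tfrac\pi2,\qquad |\arg x+\varphi+\pi|<\tfrac\pi2,\qquad
\arg x=-\varphi-\tfrac\pi2 .
\]
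The columns of any two fundamental matrices $X_{\rm right}$ and
$X_{\rm left}=X_{\rm right}V_+$ can be written as
$(2\pi)^{-1/2}Y(x)\beta_\alpha$ and $(2\pi)^{-1/2}Y(x)\beta'_\alpha$. Here
$(\beta_\alpha)$ is a basis of $H$ and
$\beta'_\gamma=\sum_\alpha\beta_\alpha(V_+)_{\alpha\gamma}$. By
Proposition \ref{prop:growth} a), condition (i) of Definition
\ref{def:pair} says that
\[
\beta_\alpha\in\V_{i(\alpha)},\qquad
\beta'_\alpha\in\V(u_{i(\alpha)},\varphi+\pi).
\]
Assume the first of these. By \eqref{dual}, the second says that the
matrix $(\langle\beta_\alpha,\beta'_\gamma\rangle)=GV_+$ is block
diagonal. By Proposition \ref{prop:flag}, condition (ii) of Definition
\ref{def:pair} says that $V_+$ is block upper triangular with identity
blocks on the diagonal. Since $G$ is block upper triangular, these two
requirements have the unique solution $V_+=G^{-1}G_0$. This proves c).

Let $e_\gamma$ be the standard basis of $\CC^N$. By \eqref{Y} and
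\eqref{eulerY},
\begin{align*}
(\beta_\alpha,C^{-1}e_\gamma)
&=\big(Y(1/z)\beta_\alpha,\ \Phi(z)C^{-1}e_\gamma\big)
=\frac1{\sqrt{2\pi}}\big(Y(1/z)\beta_\alpha,\ Y(e^{-\pi\ii}/z)\beta'_\gamma\big)\\
&=\sqrt{2\pi}\,\langle\beta_\alpha,\beta'_\gamma\rangle
=\sqrt{2\pi}\,(G_0)_{\alpha\gamma}.
\end{align*}
Multiplying by $C$ on the right gives d).
\end{proof}

\begin{remark}\label{rem:CM}
Suppose that $n=N$. Then $\kappa_i=1$, and we take $L_i=0$. The poles of
$\nabla^{(m)}$ are simple, so $R_{i,k}=0$ for $k\ll0$. Insert
\eqref{local} into \eqref{laplace} with $m\notin\frac12+\ZZ$. Watson's
lemma gives
\[
Y(x)\beta\sim e^{-u_ix}\sum_kR_{i,k}\beta\,x^{-k},\qquad\beta\in\V_i,
\]
on a sector slightly larger than the half-plane. The standard Stokes pair
has columns asymptotic to $e^{u_i/z}\sum_{k\ge0}\psi_{i,k}z^k$, where
$\psi_{i,0}$ is a normalized idempotent. For the corresponding basis we
get $R_{i,k}\beta_i=\sqrt{2\pi}(-1)^k\psi_{i,k}$ for $k\geq 0$ and
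$R_{i,k}=0$ for $k<0$. So \eqref{local} is the series that defines the
twisted reflection vector $\beta_i(m)$ in \cite[Section 2.3]{CM}, and
$\beta_i(m)=\beta_i$. Letting $x\to\infty$ in \eqref{eulerY} gives
$\langle\beta_i,\beta_i\rangle=(\psi_{i,0},\psi_{i,0})=1$. Thus $G_0=1$,
and Theorem \ref{t1} contains \cite[Theorem 2.6.1]{CM}.
\end{remark}

\begin{example}\label{ex}
Let $H=\CC^3$ with $(e_a,e_b)=1$ for $a+b=4$ and $0$ otherwise, and put
\[
U=\begin{pmatrix}0&0&0\\1&0&0\\0&1&0\end{pmatrix},\qquad
\theta=\begin{pmatrix}0&1&0\\0&0&-1\\0&0&0\end{pmatrix}.
\]
Then $U^T=U$ and $\theta^T=-\theta$. The vector $e_1$ is cyclic for $U$
and is an eigenvector of $\theta$. By \cite[Theorem 4.5]{HM}, such data
occur at a point of a Frobenius manifold with unit $e_1$. The first
component $y$ of a solution of \eqref{Yeq} satisfies
$(x\partial_x)^3y=xy$, and every solution of this equation occurs. The
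solution $\sum_k x^k/k!^3$ grows like $e^{3x^{1/3}}$, up to a power of
$x$. The corresponding period has first component
\[
\sum_{k\ge0}\frac{\lambda^{-k-m-1/2}}{k!^3\,\Gamma(\frac12-k-m)} .
\]
So $\nabla^{(m)}$ can have irregular singularities, and the negative part
of \eqref{local} can be infinite.
\end{example}

\section{Dubrovin conjecture}

\subsection{Integrality of the twisted monodromy}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\op{Mon}_t$ be the group of monodromy transformations along loops in
$\CC\setminus\{u_1,\dots,u_n\}$, viewed as functions of $m$. For every
admissible $\varphi$ it is generated by $\sigma_1,\dots,\sigma_n$.

Assume (i). In a basis of $\Lambda$ adapted to the decomposition, the
Gram matrix is block triangular and unimodular. So its diagonal blocks
are unimodular, and $P_i\Lambda\subseteq\Lambda$. By \eqref{kappa} we
also have $\kappa\Lambda\subseteq\Lambda$. Formula \eqref{PL} shows that
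$\sigma_i$ has entries in $\ZZ[q^{-2}]$. Its determinant is
$\det(-q^{-2}\kappa_i)=(-q^{-2})^{N_i}$, so $\sigma_i^{-1}$ has entries
in $\ZZ[q^2,q^{-2}]$. This proves (iii).

Assume (iii) and let $\varphi$ be admissible. The constant term of
\eqref{PL}, as a polynomial in $q^{-2}$, shows that
$P_i\Lambda\subseteq\Lambda$. The constant term of \eqref{product} is
$(1-P_n)\cdots(1-P_1)=0$. Equivalently,
\[
1=\sum_{i=1}^nP_i(1-P_{i-1})\cdots(1-P_1).
\]
The $i$-th summand maps $\Lambda$ into $\Lambda\cap\V_i$. This proves
(ii), which implies (i).

Finally, let $t'$ be close to $t$. The $n$ loops that generate
$\op{Mon}_t$ avoid the eigenvalues of $U(t')$ and have the same monodromy
at $t'$. Hence $\op{Mon}_t\subseteq\op{Mon}_{t'}$. Equality holds if
$U(t')$ also has exactly $n$ distinct eigenvalues. The set $M^\circ$ on
which the number of distinct eigenvalues is maximal is the complement of
a proper analytic subset, so it is connected and dense. Thus $\op{Mon}_t$
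is constant on $M^\circ$, and at every other point it is a subgroup of
this constant group. The last assertion follows.
\end{proof}

\subsection{A threefold and its mirror}

We turn to Theorem \ref{t3}. Let $\omega\in H^1(\PP^1,\OO(-2))$ be the
class of the Euler sequence
\begin{equation}\label{eulerseq}
0\to\OO(-2)\to\OO(-1)^{\oplus2}\to\OO\to0,
\end{equation}
and let $f\in H^0(\PP^1,\OO(2))$ have two simple zeros. On
$\PP^1\times\PP^1$ consider the extension
\[
0\to\OO(2,-2)\to\mathcal E\to\OO\to0
\]
with class $f\otimes\omega$. Let $X$ be the bundle of lines in
$\mathcal E$.

\begin{lemma}\label{le:curve}
The threefold $X$ contains a smooth rational curve $Z$ with normal bundle
$\OO(-1)^{\oplus2}$.
\end{lemma}

\begin{proof}
The lines that are not contained in $\OO(2,-2)$ form an open subset of
$X$. It is the $\OO(2,-2)$-torsor with class $f\otimes\omega$. Trivialize
$\OO(2)$ on a small disc $\Delta$ around a zero of $f$, so that $f$
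becomes a coordinate on $\Delta$. Over $\Delta\times\PP^1$ we obtain the
$\OO(-2)$-torsor with class $f\omega$. By \eqref{eulerseq}, the total
space of $\OO(-1)^{\oplus2}$ is a torsor over the total space
$\CC\times\PP^1$ of $\OO$, and its class is the coordinate on $\CC$ times
$\omega$. So an open subset of $X$ is isomorphic to a neighbourhood of
the zero section of $\OO(-1)^{\oplus2}$.
\end{proof}

Scaling the extension class to zero deforms $X$ to the toric variety
$X_0=\PP(\OO\oplus\OO(2,-2))$. This identifies the cohomology, the Chern
classes, and the Gromov--Witten invariants of $X$ and $X_0$. The fan of
$X_0$ has the rays
\[
b_1^\pm=(\pm1,0,1),\qquad b_2^\pm=(0,\pm1,-1),\qquad b_3^\pm=(0,0,\pm1).
\]
The primitive relations are $b_1^++b_1^-=2b_3^+$, $b_2^++b_2^-=2b_3^-$,
and $b_3^++b_3^-=0$. They form a basis of $H_2(X_0,\ZZ)$ that generates
the cone of curves. Their anticanonical degrees are $0,0,2$, so $X_0$ is
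weak Fano. Let $p_1,p_2,p_3$ be the dual basis. The classes $p_1,p_2$ are
the pullbacks of the point classes of the two copies of $\PP^1$, and
$p_3$ has degree $1$ on the fibers. The mirror of $X_0$ is the Laurent
polynomial
\[
W_Q(y)=y_3\Big(1+y_1+\frac{Q_1}{y_1}\Big)
+\frac{Q_3}{y_3}\Big(1+y_2+\frac{Q_2}{y_2}\Big).
\]
We use the following known facts.
\begin{enumerate}
\item[(M1)] The big quantum cohomology of a smooth projective toric
variety converges near the large radius limit \cite{Ir07}.
\item[(M2)] There is a mirror map $\tau(Q)=\sum_kp_k\log Q_k+g(Q)$, where
$g$ is an $H^2$-valued holomorphic function near $Q=0$ with $g(0)=0$. For
small $Q\in(\CC^*)^3$, the quantum cohomology ring at $\tau(Q)$ is the
Jacobi ring of $W_Q$, and $U$ is the multiplication by $W_Q$
(\cite{Gi}; see \cite[Section 4]{Ir09}).
\item[(M3)] For small $Q_k>0$ and for $x>0$,
\[
\big(Y(\tau(Q),x)\Psi(\OO),1\big)=\frac{x^{3/2}}{2\pi}
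\int_{\RR_{>0}^3}e^{-xW_Q(y)}\,\frac{dy_1dy_2dy_3}{y_1y_2y_3}.
\]
This is \cite[Theorem 1.2]{Ir09}. The flat section denoted there by
$\mathcal Z(F)(t,z)$ is our $(2\pi)^{-1/2}Y(t,1/z)\Psi(F)$.
\end{enumerate}
We also use the divisor equation. For $p\in H^2(X,\ZZ)$ it gives
\begin{equation}\label{divisor}
U(t+2\pi\ii p)=U(t),\qquad
Y(t+2\pi\ii p,x)\Psi(\OO)=Y(t,x)\Psi(\OO(-p)).
\end{equation}

\subsection{The refined Dubrovin conjecture for the threefold}

Fix $0<r_1\ll r_2\ll r_3\ll1$. For $w\in\CC^3$ with $|w_k|=r_k$ put
\begin{gather*}
Q(w)=\big((w_1/w_3)^2,\ (w_2/w_3)^2,\ w_3^2\big),\\
u(w)=2w_3\sqrt{(1+2w_1/w_3)(1+2w_2/w_3)},
\end{gather*}
where the square root is close to $1$. The critical points of $W_Q$
satisfy $y_1^2=Q_1$ and $y_2^2=Q_2$. So the critical values of $W_{Q(w)}$
are the eight numbers $u(\pm w_1,\pm w_2,\pm w_3)$. Suppose that $w'$ is
obtained from $w$ by changing some signs, and that $k$ is the largest
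index with $w_k'=-w_k$. Then
\begin{equation}\label{difference}
u(w)-u(w')=4w_k(1+o(1))
\end{equation}
as $r_1/r_2$ and $r_2/r_3$ tend to $0$, uniformly in the arguments of the
$w_j$. In particular the eight values are distinct. By (M1) and (M2), the
quantum cohomology of $X$ is convergent and semisimple.

Let $t^\circ=\tau(Q(r))$, with real logarithms. Put $\xi=p_3-p_1-p_2$,
and for $d\in\{0,1\}^3$ put
\[
u_d=u\big((-1)^{d_1}r_1,(-1)^{d_2}r_2,(-1)^{d_3}r_3\big),\qquad
F_d=\OO(-d_1p_1-d_2p_2-d_3\xi).
\]
The $u_d$ are the eigenvalues of $U(t^\circ)$. They are real, so
$\varphi=\pi/2$ is admissible and the lexicographical order is the
increasing one. By \eqref{difference} this is the order in which
$d_1+2d_2+4d_3$ decreases. In this order the line bundles $F_d$ form a
full exceptional collection on $X$, by Orlov's theorem on projective
bundles \cite{Or}.

\begin{proposition}\label{prop:basis}
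At $t^\circ$ we have $\V(u_d,\pi/2)=\CC\,\Psi(F_d)$ for all $d$.
\end{proposition}

\begin{proof}
We begin with $d=0$. By the inequality of arithmetic and geometric means,
$W_{Q(r)}\ge u_0$ on $\RR^3_{>0}$. The identity (M3) extends analytically
to $\Re x>0$. Along each ray of this half-plane, its right-hand side and
all its derivatives in $Q$ at $Q(r)$ are bounded by $|e^{-u_0x}|$ times a
power of $|x|$.

Let $\mathcal D_k=-x^{-1}Q_k\partial_{Q_k}$. For an $H$-valued function
$v$, equation \eqref{Yeq} gives
\[
\mathcal D_k\big(Y\Psi(\OO),v\big)=
\big(Y\Psi(\OO),\ (Q_k\partial_{Q_k}\tau)\bullet v+\mathcal D_kv\big).
\]
Apply the operators $\mathcal D_1^{j_1}\mathcal D_2^{j_2}\mathcal D_3^{j_3}$,
$j\in\{0,1\}^3$, to (M3). We obtain the same bound for
$(Y\Psi(\OO),v_j)$, where $v_j$ is a polynomial in $1/x$ whose constant
term tends to $p_1^{j_1}p_2^{j_2}p_3^{j_3}$ as $Q\to0$. These eight
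monomials form a basis of $H$. Hence $\Psi(\OO)$ satisfies \eqref{growth}
with $u=u_0$ and $\varphi=0$. Since $u_0$ is the largest eigenvalue, the
ray from $u_0$ is free for $0\le\varphi\le\pi/2$. By Proposition
\ref{prop:growth},
\[
\Psi(\OO)\in\V(u_0,0)=\V(u_0,\pi/2).
\]

Now let $w_k=r_ke^{\pi\ii s_k}$ with $s\in[0,1]^3$, and continue
$\tau(Q(w))$ from $s=0$. All $w_k$ lie in the closed upper half-plane. By
\eqref{difference}, $u(w)-u(w')$ never lies in $-\ii\RR_{>0}$. So the ray
$u(w)+\ii\RR_{>0}$ stays free, and the line $\V(u(w),\pi/2)$ at the point
$\tau(Q(w))$ does not depend on $s$. It is spanned by $\Psi(\OO)$. At
$s=d$ we have
\[
u(w)=u_d,\qquad \tau(Q(w))=t^\circ+2\pi\ii(d_1p_1+d_2p_2+d_3\xi).
\]
By \eqref{divisor} and Proposition \ref{prop:growth} a), $\Psi(F_d)$
spans $\V(u_d,\pi/2)$ at $t^\circ$.
\end{proof}

Let us recall the reflection vectors of \cite{MX,CM}. A path in the
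complement of the discriminant that approaches a generic point of the
discriminant determines a simple loop. Let $\sigma$ be the monodromy
along this loop for $m=0$. The \emph{reflection vector} of the path is
the generator $\beta$ of $\op{im}(\sigma-1)$ with $h_0(\beta,\beta)=2$,
that is, with $\langle\beta,\beta\rangle=1$. It is unique up to sign.

It is enough to consider paths in the $\lambda$-plane over $t^\circ$.
Indeed, after a small perturbation any path lies over the set $M^\circ$
where the eigenvalues are distinct. Over $M^\circ$ the complement of the
discriminant is a locally trivial fibration. We can trivialize it along
a path in $M^\circ$ by homeomorphisms that are the identity for large
$|\lambda|$. This moves our path into the fiber over $t^\circ$ without
changing the monodromy. It also takes distinguished systems of paths to
distinguished systems.

\begin{proof}[Proof of Theorem \ref{t3} a)]
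Since $\chi(F_d,F_d)=1$, Proposition \ref{prop:basis} shows that the
reflection vectors of the distinguished system given by the vertical rays
are $\pm\Psi(F_d)$. The signs can be absorbed by shifts. The braid group
acts transitively on distinguished systems, and its action on their
reflection vectors agrees with the mutations of exceptional collections
\cite[proof of Theorem 3.5.1]{CM}. Hence (D) holds.
\end{proof}

\subsection{Exceptional objects and reflection vectors}

Put $\beta_d=\Psi(F_d)$ and $\Lambda=\bigoplus_d\ZZ\beta_d$.

\begin{lemma}\label{le:mod2}
a) If $d\ne d'$, then $\chi(F_d,F_{d'})$ is even.

b) Every reflection vector $\beta$ lies in $\Lambda$, and
$\langle\beta_d,\beta\rangle$ is odd for exactly one $d$.
\end{lemma}

\begin{proof}
a) The line bundle $F_d^{-1}\otimes F_{d'}$ has degree $-1$, $0$, or $1$
on the fibers. In the first case its Euler characteristic is $0$. In the
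second case it is the pullback of $\OO(a,b)$, where $a$ or $b$ is odd,
and $\chi=(a+1)(b+1)$ is even. In the third case its direct image is an
extension of two line bundles of the form $\OO(a,b)$ and $\OO(a+2,b-2)$,
and there is no higher direct image. So $\chi=(a+1)(b+1)+(a+3)(b-1)$ is
even.

b) By Theorem \ref{t1} b), the monodromy group at $t^\circ$ for $m=0$ is
generated by the reflections
\[
a\mapsto a-\big(\langle a,\beta_d\rangle+\langle\beta_d,a\rangle\big)\beta_d .
\]
They preserve $\Lambda$ and $h_0$. By a), the symmetrized Euler pairing
takes only even values on $\Lambda$. So the monodromy group acts
trivially on $\Lambda/2\Lambda$. Every simple loop over $t^\circ$ is
conjugate to one of the eight standard loops. Hence $\beta$ is, up to
sign, in the monodromy orbit of some $\beta_{d'}$. It follows that
$\beta\equiv\beta_{d'}$ modulo $2\Lambda$, and a) gives the claim.
\end{proof}

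\begin{proof}[Proof of Theorem \ref{t3} b)]
Let $Z$ be the curve of Lemma \ref{le:curve}. The sheaf $\OO_Z$ is
spherical, so the twist in $\OO_Z$ is an autoequivalence of $D^b(X)$
\cite{ST}. Since $\op{Hom}^\bullet(\OO,\OO_Z)=\CC$, the inverse twist
takes $F_0=\OO$ to the ideal sheaf $\mathcal I_Z=\ker(\OO\to\OO_Z)$. Thus
$\mathcal I_Z$ belongs to a full exceptional collection, namely the image
of $(F_d)$. On the other hand,
\[
\langle\beta_d,\Psi(\mathcal I_Z)\rangle=\chi(F_d,\mathcal I_Z)
=\chi(F_d,F_0)-1+\deg(F_d|_Z).
\]
The map $d\mapsto\deg(F_d|_Z)\bmod2$ is a linear form on $(\ZZ/2)^3$, so
it vanishes on at least three non-zero vectors $d$. For each of them
$\langle\beta_d,\Psi(\mathcal I_Z)\rangle$ is odd, by Lemma \ref{le:mod2}
a). By Lemma \ref{le:mod2} b), $\Psi(\mathcal I_Z)$ is not a reflection
vector.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} W.~Balser, \emph{Formal power series and linear systems of
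meromorphic ordinary differential equations}, Springer, 2000.

\bibitem{BJL} W.~Balser, W.~B.~Jurkat, and D.~A.~Lutz, On the reduction
of connection problems for differential equations with an irregular
singular point to ones with only regular singularities, I, \emph{SIAM J.
Math. Anal.} 12 (1981), 691--721.

\bibitem{Ch} Z.~Chen, On the exponential type conjecture,
arXiv:2409.03922.

\bibitem{CDG} G.~Cotti, B.~Dubrovin, and D.~Guzzetti, \emph{Helix
structures in quantum cohomology of Fano varieties}, Lecture Notes in
Math., Springer, 2024.

\bibitem{CM} J.~A.~Cruz Morales and T.~Milanov, Dubrovin conjecture and
the second structure connection, arXiv:2410.09709.

\bibitem{DHMS} A.~D'Agnolo, M.~Hien, G.~Morando, and C.~Sabbah,
Topological computation of some Stokes phenomena on the affine line,
\emph{Ann. Inst. Fourier} 70 (2020), 739--808.

\bibitem{Du99} B.~Dubrovin, Painlev\'e transcendents in two-dimensional
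topological field theory, in \emph{The Painlev\'e property}, Springer,
1999, 287--412.

\bibitem{Du04} B.~Dubrovin, On almost duality for Frobenius manifolds,
\emph{Amer. Math. Soc. Transl. Ser. 2} 212 (2004), 75--132.

\bibitem{GGI} S.~Galkin, V.~Golyshev, and H.~Iritani, Gamma classes and
quantum cohomology of Fano manifolds: Gamma conjectures, \emph{Duke Math.
J.} 165 (2016), 2005--2077.

\bibitem{Gi} A.~Givental, A mirror theorem for toric complete
intersections, in \emph{Topological field theory, primitive forms and
related topics}, Progr. Math. 160, Birkh\"auser, 1998, 141--175.

\bibitem{Gu16} D.~Guzzetti, On Stokes matrices in terms of connection
coefficients, \emph{Funkcial. Ekvac.} 59 (2016), 383--433.

\bibitem{Gu21} D.~Guzzetti, Isomonodromic Laplace transform with
coalescing eigenvalues and confluence of Fuchsian singularities,
\emph{Lett. Math. Phys.} 111 (2021).

\bibitem{HM} C.~Hertling and Yu.~Manin, Unfoldings of meromorphic
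connections and a construction of Frobenius manifolds, in \emph{Frobenius
manifolds}, Aspects Math. E36, Vieweg, 2004, 113--144.

\bibitem{HS} C.~Hertling and C.~Sevenheck, Nilpotent orbits of a
generalization of Hodge structures, \emph{J. Reine Angew. Math.} 609
(2007), 23--80.

\bibitem{HKLS} J.~Hu, H.-Z.~Ke, C.~Li, and Z.~Su, Gamma conjecture II via
global Gamma-I, arXiv:2606.07418.

\bibitem{Ir07} H.~Iritani, Convergence of quantum cohomology by quantum
Lefschetz, \emph{J. Reine Angew. Math.} 610 (2007), 29--69.

\bibitem{Ir09} H.~Iritani, An integral structure in quantum cohomology
and mirror symmetry for toric orbifolds, \emph{Adv. Math.} 222 (2009),
1016--1079.

\bibitem{Ir23} H.~Iritani, Gamma classes and quantum cohomology,
Proceedings of the ICM 2022, arXiv:2307.15938.

\bibitem{Ku} A.~Kuznetsov, A simple counterexample to the
Jordan--H\"older property for derived categories, arXiv:1304.0903.

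\bibitem{Ma74} B.~Malgrange, Sur les points singuliers des \'equations
diff\'erentielles, \emph{Enseign. Math.} 20 (1974), 147--176.

\bibitem{Ma91} B.~Malgrange, \emph{\'Equations diff\'erentielles \`a
coefficients polynomiaux}, Progr. Math. 96, Birkh\"auser, 1991.

\bibitem{MX} T.~Milanov and X.~Xia, Reflection vectors and quantum
cohomology of blowups, \emph{SIGMA} 20 (2024), 029.

\bibitem{No} A.~Nordskova, Disconnected Stab$(X)$ and infinitely many
braid group orbits, arXiv:2607.25391.

\bibitem{Or} D.~Orlov, Projective bundles, monoidal transformations, and
derived categories of coherent sheaves, \emph{Izv. Ross. Akad. Nauk Ser.
Mat.} 56 (1992), 852--862.

\bibitem{Po} A.~Polishchuk, $K$-theoretic exceptional collections at
roots of unity, \emph{J. K-Theory} 7 (2011), 169--201.

\bibitem{SS} F.~Sanda and Y.~Shamoto, An analogue of Dubrovin's
conjecture, \emph{Ann. Inst. Fourier} 70 (2020), 621--682.

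\bibitem{Sc} R.~Sch\"afke, \"Uber das globale Verhalten der
Normall\"osungen von $x'(t)=(B+t^{-1}A)x(t)$ und zweier Arten von
assoziierten Funktionen, \emph{Math. Nachr.} 121 (1985), 123--145.

\bibitem{ST} P.~Seidel and R.~Thomas, Braid group actions on derived
categories of coherent sheaves, \emph{Duke Math. J.} 108 (2001), 37--108.

\end{thebibliography}

\end{document}
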